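\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,slashed}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\J}{{\cal J}}
\newcommand{\ub}{\bar u}
\newcommand{\LQ}{\Lambda_{\rm QCD}}

\begin{document}

\title{Subleading charm loop effects in $\bar B\to X_s\,\gamma$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Soft gluons attached to a charm loop change the inclusive $\bar B\to X_s\,\gamma$
rate through a tower of operators with expansion parameter $m_b\LQ/m_c^2$. We
compute the complete first power correction to this tower, at lowest order in
$\alpha_s$ and to all orders in $m_b\LQ/m_c^2$. It contains operators with up to
three gluon field strengths. Existing estimates keep one kinematic piece of it.
In the local expansion, the chromomagnetic matrix element $\mu_G^2$ of the
leading term is replaced by
$\mu_G^2-(\rho_{LS}^3+7\rho_D^3)/m_b+(22m_2+11m_3+7m_5-m_6+6m_9)/(30m_c^2)$.
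With matrix elements from semileptonic decays, these corrections lower the rate,
whereas their kinematic piece raises it.
\end{abstract}

\maketitle

The inclusive $\bar B\to X_s\,\gamma$ rate places strong constraints on
extensions of the standard model. Its dominant next-to-next-to-leading order
corrections are now known with their exact dependence on the charm quark mass
\cite{nnlo}. One of the largest remaining uncertainties is nonperturbative. It
arises when the photon is emitted from a charm loop that also interacts with the
soft gluon field of the $B$ meson.

Voloshin found the first term of this effect, of order $\LQ^2/m_c^2$
\cite{Volo}. Ligeti, Randall, and Wise \cite{LRW}, and the authors of
Refs.~\cite{ucla,BIR}, showed that it begins a series in $m_b\LQ/m_c^2$. In
Ref.~\cite{LRW} the loop is evaluated to all orders in $k\cdot q/m_c^2$, where
$k$ and $q$ are the gluon and photon momenta. Terms of order $k\cdot q/m_b^2$ and
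$k^2/m_c^2$ are dropped, as are additional field strengths. For
$m_c^2\sim m_b\LQ$ the series sums to a ``resolved photon'' correction of order
$\LQ/m_b$, which Benzke, Lee, Neubert, and Paz expressed through a light-cone
matrix element $h_{17}$ \cite{BLNP}. Moments and models of $h_{17}$
\cite{GP,BH}, its evolution \cite{BBH}, and parts of the order $\alpha_s$
correction \cite{NLO} have since been studied.

The terms dropped in Ref.~\cite{LRW} first contribute at order $\LQ^2/m_b^2$. One
of them, of kinematic origin, was identified in Ref.~\cite{BLNP}. It is
numerically large, and it has been used in place of the full correction
\cite{BH,BBH}. The latest prediction for the rate lists the $\LQ^2/m_b^2$ terms
as unknown \cite{nnlo}. In the local expansion, Bauer gave a result at order
$1/(m_b m_c^2)$ \cite{Bauer}, with which we disagree. Chay expanded the loop to
third order in covariant derivatives, without computing the effect on the rate
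\cite{Chay}. Here we derive the whole order $\LQ^2/m_b^2$ correction. The result
is Eq.~(\ref{main}), and its first local terms are given in Eq.~(\ref{local}).

The relevant part of the weak Hamiltonian is
\begin{equation}
H_{\rm eff}=-\frac{4G_F}{\sqrt2}\,V_{ts}^*V_{tb}\,(C_1O_1+C_2O_2+C_7O_7)\,,
\end{equation}
with $O_2=(\bar s_{L\alpha}\gamma_\mu b_{L\beta})(\bar c_{L\beta}\gamma^\mu
c_{L\alpha})$, $O_1$ the corresponding product of color singlet currents, and
$O_7=(e/16\pi^2)\,m_b\,\bar s_L\sigma^{\mu\nu}F_{\mu\nu}b_R$. The photon field
$a_\mu$ enters $iD_\mu$ as $-e\,e_c\,a_\mu$, with $e_c=2/3$. We consider the
interference of $O_{1,2}$ with $O_7$ in which the photon couples to the charm
quark. As in the leading power calculation, the quarks propagate in a soft
background gluon field and no perturbative gluons are exchanged. We set $m_s=0$
and integrate the photon energy over a range much larger than $\LQ$.

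We work in the $B$ rest frame, with the photon along the $z$ axis. For any vector
let $V_\pm=V^0\pm V^3$ and $V_{r,l}=V^1\pm iV^2$. The only nonzero component of
$q$ is $q_+=2E_\gamma\equiv Q$. The operator $O_7$ emits a single photon
helicity, for which $a_\mu=\epsilon_\mu e^{iq\cdot x}$ has only the component
$\epsilon_l=\sqrt2$. Let $\pi^\mu=iD^\mu$ contain the gluon field alone. We
abbreviate
\begin{equation}
R=\pi_r\,,\quad L=\pi_l\,,\quad \xi=\pi_+/Q\,,\quad \dot X=[X,\pi_-]\,,\quad
J^\mu=[\pi_\nu,[\pi^\nu,\pi^\mu]]\,.
\end{equation}
Since $Q\pi_-\sim m_c^2$, the operator $\pi_-$ must be kept to all orders. We
therefore resolve each operator into components with
$\dot X(\omega)=\omega X(\omega)$,
\begin{equation}\label{ray}
X(\omega)=\int\frac{d\lambda}{2\pi}\,e^{-i\omega\lambda}\,
e^{-i\lambda\pi_-}X\,e^{i\lambda\pi_-}\,.
\end{equation}
The operator exponentials transport $X$ along the light ray of the photon, with
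the Wilson lines included. From now on $K(w_1,\ldots,w_n)\,X_1\cdots X_n$ stands
for $\int\prod_j d\omega_j\,K(Q\omega_1,\ldots,Q\omega_n)\,X_1(\omega_1)\cdots
X_n(\omega_n)$.

Closing the charm loop replaces $\bar c_{L\beta}\gamma^\mu c_{L\alpha}$ by an
induced current $e^{iq\cdot x}\J^\mu_{\alpha\beta}$. For $O_1$ one takes its
color trace. We write
\begin{equation}\label{AB}
\J_+=\frac{g_\gamma}{8\pi^2}\,Q\,\A\,,\qquad
\J_l=\frac{g_\gamma}{8\pi^2}\,\B\,,\qquad g_\gamma=-e\,e_c\,\epsilon_l\,.
\end{equation}
Rotations about the $z$ axis, boosts along it, and dimensional analysis fix the
size of each term. A term of $\A$ with $j$ factors of $L$ and $c$ factors of
$\xi$ has $j+1$ factors of $R$. Its coefficient is $m_c^{-2j}$ times a function
of the $w_i/m_c^2$, so it is of order $\LQ\,(\LQ/m_b)^{j+c}$. The analogous term
of $\B$ has $j$ factors of $R$ and is of order $m_b\LQ\,(\LQ/m_b)^{j+c}$. The one
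with $j=c=0$ is the loop without gluons, which vanishes for a real photon.
Through the first subleading order, $\A=\A_1+\A_3$ and
\begin{align}
\A_1&=K_R\,R\,,\nonumber\\
\A_3&=K_{RRL}\,RRL+K_{RLR}\,RLR+K_{LRR}\,LRR+K_{R\xi}\,R\xi+K_{\xi R}\,\xi R\,,
\label{strings}\\
\B&=M_{RL}\,RL+M_{LR}\,LR+M_\xi\,\xi\,.\nonumber
\end{align}
The same counting shows that $\J_r$ and $\J_-$ are of order $\LQ^2$. They will
not be needed.

To find the kernels we use the background field method \cite{NSVZ}, in which the
loop momentum $p$ is shifted to $\Pi=p+\pi$, together with the light-front form
of the Dirac equation \cite{KS}. In the chiral basis, with $N=1/\Pi_+$, two
components of the charm field are dependent:
$c_{L1}=N(m_cc_{R1}-\Pi_lc_{L2})$ and $c_{R2}=N(m_cc_{L2}+\Pi_rc_{R1})$. The pair
$(c_{L2},c_{R1})$ has the propagator $iG=i(\Pi_--H)^{-1}$, where
\begin{equation}
H=\begin{pmatrix}\Pi_rN\Pi_l+m_c^2N&-m_c[\Pi_r,N]\\
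m_c[\Pi_l,N]&\Pi_lN\Pi_r+m_c^2N\end{pmatrix}.
\end{equation}
The plus component of the current is $-2i\langle x|G_{11}|x\rangle$. The photon
shifts $\Pi_l$ by $g_\gamma e^{iq\cdot x}$. With a prime denoting
$p_+\to p_+-Q$, this gives
\begin{equation}\label{loop}
\J_+=-2ig_\gamma\int\frac{d^4p}{(2\pi)^4}\,(G'\,\Gamma\,G)_{11}\,,\qquad
\Gamma=\begin{pmatrix}\Pi_rN'&0\\ m_c(N-N')&N\Pi_r\end{pmatrix}.
\end{equation}
The poles in $p_-$ lie on opposite sides of the real axis only if $p_+=uQ$ with
$0<u<1$. There $\int dp_-\,G'\Gamma G=2\pi iY$, and $Y$ solves
\begin{equation}\label{syl}
(H'-\pi_-)\,Y-Y\,(H-\pi_-)=\Gamma\,.
\end{equation}
Hence $\A=\int_0^1du\int_0^\infty d\rho\;Y_{11}$, where $\rho=p_rp_l$ and an
average over the azimuth of $p$ is understood.

This use of residues can miss terms concentrated at $u=0$ or $u=1$. They come
from the region where $u$ or $1-u$ is of order $\eta\to0$ and $p_-\sim1/\eta$, in
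which the measure is of order one. Each free propagator is then at most of order
$\eta$, each vertex without $\xi$ is at most of order $1/\eta$, and each $\xi$
costs at most one more power of $1/\eta$. An insertion of $\pi_-$ adds a
propagator with a vertex of order one. A term with $c$ factors of $\xi$ and $n$
factors of $\pi_-$ is therefore $O(\eta^{1+n-c})$. For $c\le1$, only the
$w$-independent parts of $K_{R\xi}$ and $K_{\xi R}$ can be affected.

These two constants and the one in $K_R$ are also the only terms of $\A$ without
an inverse power of $m_c$, and so the only ones sensitive to the ultraviolet
regulator. Gauge invariance fixes all three. The only gauge invariant vector
linear in the photon field with dimension at most three is
$\partial^\nu F_{\mu\nu}$, which vanishes here. Thus $\J^\mu\to0$ as
$m_c\to\infty$, and $K_R$, $K_{R\xi}$, $K_{\xi R}$ vanish at $w_i=0$.

Equation~(\ref{syl}) can now be solved by iteration. Let $\ub=1-u$ and
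\begin{equation}
\Delta=\rho+m_c^2\,,\qquad
\Delta_{ij\ldots}=\Delta-u\ub\,(w_i+w_j+\ldots)-i0\,.
\end{equation}
The off-diagonal elements of $H$ begin with $[R,\xi]$ or $[L,\xi]$, so the zeroth
order values $Y_{21}=-m_c/\Delta$ and $Y_{12}=0$ suffice. Multiplying the $11$
element of Eq.~(\ref{syl}) by $-u\ub Q$ gives
\begin{align}
\Delta Y_{11}-u\ub Q\,\dot Y_{11}={}&u\,(p_r+R)
+\frac u\ub\Big((p_r+R)\,\xi-\frac{m_c^2}\Delta[R,\xi]\Big)\nonumber\\
&-\Big(uV+\frac u\ub W\Big)Y_{11}-Y_{11}\Big(\ub V-\frac\ub uW\Big)\,.
\label{rec}
\end{align}
Here $V=p_rL+p_lR+RL$ and $W=\Delta\,\xi+p_lR\xi$, and we dropped terms that
cannot contribute to Eq.~(\ref{strings}). On a product of $n$ operators the left
side is multiplication by $\Delta_{1\ldots n}$. Let $y_X$ be the coefficient of
the product $X$ in $Y_{11}$. Starting from the constant term $up_r/\Delta$, we
find
\begin{gather}
y_R=\frac{u\,m_c^2}{\Delta\Delta_1}\,,\qquad
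y_L=-\frac{u\,p_r^2}{\Delta\Delta_1}\,,\qquad
y_\xi=\frac{p_r}{\Delta_1}\,,\nonumber\\
y_{RR}=-\frac{up_l}\Delta f^{RR}_{12}\,,\qquad
y_{RL}=-\frac{up_r}\Delta f^{RL}_{12}\,,\qquad
y_{LR}=-\frac{up_r}\Delta f^{LR}_{12}\,,
\end{gather}
where
\begin{gather}
f^{RR}_{ij}=\frac{m_c^2}{\Delta_{ij}}
\Big(\frac\ub{\Delta_i}+\frac u{\Delta_j}\Big)\,,\qquad
f^{RL}_{ij}=\frac1{\Delta_{ij}}
\Big(1+\frac{\ub m_c^2}{\Delta_i}-\frac{u\rho}{\Delta_j}\Big)\,,\nonumber\\
f^{LR}_{ij}=\frac1{\Delta_{ij}}
\Big(\frac{um_c^2}{\Delta_j}-\frac{\ub\rho}{\Delta_i}\Big)\,.
\end{gather}
One more iteration yields
\begin{align}
y_{RRL}&=\frac u{\Delta\Delta_{123}}\Big[\rho\,\big(\ub f^{RR}_{12}
+uf^{RL}_{23}\big)-\frac{\ub m_c^2}{\Delta_1}\Big]\,,\nonumber\\
y_{RLR}&=\frac u{\Delta\Delta_{123}}\Big[\rho\,\big(\ub f^{RL}_{12}
+uf^{LR}_{23}\big)-\frac{um_c^2}{\Delta_3}\Big]\,,\nonumber\\
y_{LRR}&=\frac{u\,\rho}{\Delta\Delta_{123}}\,\big(\ub f^{LR}_{12}
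+uf^{RR}_{23}\big)\,,\label{y3}\\
y_{R\xi}&=f^{RL}_{12}-\frac{m_c^2}{\Delta\Delta_{12}}\,,\qquad
y_{\xi R}=f^{LR}_{12}-\frac{u^2m_c^2\,w_2}{\Delta\Delta_2\Delta_{12}}\,.
\nonumber
\end{align}
All poles at $u=0$ and $u=1$ have cancelled. The kernels in $\A$ are
\begin{equation}\label{K}
K_X=\int_0^1du\int_0^\infty d\rho\;y_X\,,
\end{equation}
where for $X=R,\,R\xi,\,\xi R$ the integrand is subtracted at $w_i=0$. The
integrals then converge at large $\rho$. Their singularities at the $c\bar c$
threshold are defined as distributions by the $i0$ prescription. The first kernel
is the known one,
\begin{equation}\label{KR}
K_R=\frac12\Big[F\Big(\frac{m_c^2}w\Big)-1\Big]
=\sum_{n\ge0}(n+1)\,\beta_n\Big(\frac w{m_c^2}\Big)^{n+1},\qquad
\beta_n=\frac{n!\,(n+1)!}{(2n+4)!}\,,
\end{equation}
with $F(x)=4x\arctan^2(1/\sqrt{4x-1})$. This is the series of Ref.~\cite{LRW}.

No further integration is needed for $\B$. The map $V_+\to V_++aV_l$,
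$V_r\to V_r+aV_-$ is a complex Lorentz transformation. It leaves $q$ fixed and
changes $\epsilon$ by a multiple of $q$. Covariance of $\J^\mu$ then implies
$\B=Q\,\delta\A$, where $\delta R=\pi_-$ and $\delta\xi=L/Q$. A factor $Q\pi_-$
has $w=0$, and its eigenvalues on the two sides of $X_i$ differ by $w_i$. Adding
a constant to $\pi_-$ is a gauge transformation, so one eigenvalue can be set to
zero. We obtain
\begin{align}
M_{RL}&=K_{R\xi}(w_1,w_2)-w_1K_{RRL}(0,w_1,w_2)+w_2K_{RLR}(w_1,w_2,0)\,,
\nonumber\\
M_{LR}&=K_{\xi R}(w_1,w_2)-w_1K_{RLR}(0,w_1,w_2)+w_2K_{LRR}(w_1,w_2,0)\,,
\label{M}\\
M_\xi&=w\,K_{\xi R}(w,0)\,.\nonumber
\end{align}

We turn to the decay rate. The vertices of $O_7$ and $O_2$, and the kinetic
operator of the outgoing strange quark, are respectively
\begin{equation}
\frac{e\,\epsilon_l}{8\pi^2}\,m_bQ\,s_{L1}^\dagger b_{R2}\,,\qquad
s_L^\dagger\begin{pmatrix}\J_+&\J_l\\ \J_r&\J_-\end{pmatrix}b_L\,,\qquad
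\begin{pmatrix}P_+-Q&L\\ R&P_-\end{pmatrix},
\end{equation}
where $P_\pm=m_b+\pi_\pm$ and the phase $e^{-im_bx^0}$ has been removed from the
$b$ field. The $O_7$ vertex selects the first row of the propagator, which is
\begin{equation}
(\hat Q-Q+i0)^{-1}\,\big(1\,,\;-LP_-^{-1}\big)\,,\qquad
\hat Q=P_+-LP_-^{-1}R\,.
\end{equation}
Thus $\J_r$ and $\J_-$ enter at order $\LQ^3/m_b$, two powers below
$\J_+\sim m_b\LQ$. The sum over strange quark states turns the pole into
$\delta(Q-\hat Q)$, and the photon phase space is proportional to $Q\,dQ$.
Dividing by the free quark $O_7$ rate $\Gamma_0$, the $O_2$ contribution is
\begin{equation}\label{rate}
\frac{\delta\Gamma}{\Gamma_0}=-\frac{8e_cC_2}{C_7m_b^4}\,{\rm Re}\!\int\!dQ\,Q^2\,
\frac{\langle\bar B|\,b_{R2}^\dagger\,\delta(Q-\hat Q)\,
(Q\A\,b_{L1}+\B\,b_{L2})\,|\bar B\rangle}{2m_B}\,.
\end{equation}
The integral replaces $Q$ by $\hat Q\simeq m_b+\pi_+$, placed on the left. This
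multiplies $\A_1$ by $1+(\pi_+/m_b)(3+w\,\partial_w)$. In terms of the upper
Dirac components $\varphi$ of the $b$ field,
$b_{R,L}=(1\pm\vec\sigma\cdot\vec\pi/2m_b)\,\varphi/\sqrt2$ to this order. In the
correction terms we may use $\pi^0\varphi=0$, so that $\pi_+$ and $\pi^3$ both
become $-\pi_-$ next to a quark field.

Let $\langle X\rangle=\langle\bar B|\varphi^\dagger X\varphi|\bar B\rangle/2m_B$
in the physical meson state, $\sigma^-=(\sigma^1-i\sigma^2)/2$, and
$P_{\uparrow,\downarrow}=(1\pm\sigma^3)/2$. Collecting terms gives our main
result,
\begin{equation}\label{main}
\frac{\delta\Gamma}{\Gamma_0}=-\frac{4e_c}{C_7\,m_b}\,{\rm Re}\Big[
C_2\,(S_0+S_{\rm kin}+S_{\rm spin}+S_\A+S_\B)+C_1\,(S_\A'+S_\B')\Big]
+O\Big(\frac{\LQ^3}{m_b^3}\Big)\,,
\end{equation}
where
\begin{align}
S_0&=\langle\sigma^-\A_1\rangle\,,\qquad
S_{\rm kin}=-\frac1{m_b}\,\langle\sigma^-\pi_-\,(3+w\,\partial_w)\,\A_1\rangle\,,
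\nonumber\\
S_{\rm spin}&=\frac1{2m_b}\,\big\langle\sigma^-\{\pi_-,\A_1\}
+P_\uparrow L\A_1-P_\downarrow\A_1L\big\rangle\,,\label{S}\\
S_\A&=\langle\sigma^-\A_3\rangle\,,\qquad
S_\B=\frac1{m_b}\,\langle P_\downarrow\B\rangle\,.\nonumber
\end{align}
The operators are those of Eqs.~(\ref{strings}) and (\ref{y3})--(\ref{M}) at
$Q=m_b$. In $S'_\A$ and $S'_\B$, the color matrices $\A_3$ and $\B$ are replaced
by their traces. The term $S_0$ is the result of Refs.~\cite{LRW,BLNP}, with
$h_{17}(\omega)=2\langle\sigma^-\dot R(\omega)\rangle$. Since it is taken in the
physical state, it includes the $1/m_b$ corrections to the heavy quark
Lagrangian. The term $S_{\rm kin}$ is the first order in $1/m_b$ of the kinematic
correction used in Refs.~\cite{BLNP,BH}. The other terms are of the same order as
$S_{\rm kin}$ and are missing from those analyses.

The kernels can be tested to all orders in $w/m_c^2$ on a single off-shell gluon
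of momentum $k$. Take $A_-=0$ and set the momentum to the right of the gluon to
zero, so that $w=-Qk_-$ and $\dot R=-k_-A_r$. Expanding Eq.~(\ref{K}) in $w$
leaves only beta function integrals. In units of $\beta_n/m_c^{2n+2}$, the
coefficients of $w^n$ are
\begin{align}
K_{RRL}(0,0,w)&:\ 1\,,&(K_{RLR}+K_{LRR})(0,0,w)&:\ -(n+1)^2\,,\nonumber\\
K_{R\xi}(0,w)/w&:\ 1\,,&K_{\xi R}(0,w)/w&:\ -(n^2+3n+3)\,.
\end{align}
To the order we work, these combine with Eq.~(\ref{KR}) into components of a
Lorentz vector,
\begin{gather}
\A=\alpha\,(Q-k_+)\,\dot R+2\beta J_r\,,\qquad
\B=Q\,(2\beta J_--\alpha\,k_l\dot R)\,,\label{one}\\
\{\alpha,\beta\}=\int_0^1\!dx\int_0^{1-x}\!dy\;
\frac{\{xy\,,\;x(1-x-y)\}}{\cal D}\,,\qquad
{\cal D}=m_c^2-xy\,w-x(1-x)\,k^2\,.\nonumber
\end{gather}
The divergence of this current is proportional to
$\alpha\,(w+k^2)+\beta k^2=m_c^2\int dx\,dy/{\cal D}-1/2$, as the anomalous Ward
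identity for the triangle graph requires \cite{tri}.

When $m_b\LQ/m_c^2$ is treated as small, Eq.~(\ref{main}) becomes a sum of local
operators. With $\hat w=w/m_c^2$, the first terms of Eq.~(\ref{K}) are
\begin{align}
m_c^2K_{RRL}&=\tfrac1{24}+\tfrac1{360}(-3\hat w_1+4\hat w_2+\hat w_3)\,,
\nonumber\\
m_c^2K_{RLR}&=-\tfrac1{12}-\tfrac1{360}(\hat w_1+2\hat w_2+8\hat w_3)\,,
\nonumber\\
m_c^2K_{LRR}&=\tfrac1{24}+\tfrac1{360}(\hat w_1+4\hat w_2+4\hat w_3)\,,\\
K_{R\xi}&=\tfrac1{24}(3\hat w_1+\hat w_2)
+\tfrac1{360}(7\hat w_1^2+7\hat w_1\hat w_2+\hat w_2^2)\,,\nonumber\\
K_{\xi R}&=-\tfrac1{24}(\hat w_1+3\hat w_2)
-\tfrac1{360}(\hat w_1^2+3\hat w_1\hat w_2+7\hat w_2^2)\,.\nonumber
\end{align}
They assemble into commutators, which checks gauge invariance. Writing
$G_\perp=[R,L]$ and $G_\|=[\pi_+,\pi_-]$,
\begin{align}
\A_1={}&\frac{Q\dot R}{24m_c^2}+\frac{Q^2\ddot R}{180m_c^4}+\ldots\,,\nonumber\\
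\A_3={}&\frac{2J_r-[\pi_+,\dot R]}{24m_c^2}+\frac Q{360m_c^4}\Big(
[R,[R,\dot L]]-4[R,[L,\dot R]]+7[\ddot R,\pi_+]+[R,\dot G_\|]\nonumber\\
&\qquad-3\dot RG_\perp-4G_\perp\dot R+7\dot RG_\|-3G_\|\dot R\Big)+\ldots\,,
\label{ops}\\
\B={}&\frac{Q\,(2J_--[L,\dot R])}{24m_c^2}+\frac{Q^2}{360m_c^4}\Big(
5\dot R\dot L+6\dot L\dot R-[R,\ddot L]-3[L,\ddot R]-\ddot G_\|\Big)+\ldots\,.
\nonumber
\end{align}
For an abelian field, the part of $\A_3$ quadratic in the field strength is
$Q\dot R\,(4G_\|-7G_\perp)/(360m_c^4)$. This agrees with half the vector current
of the Euler--Heisenberg Lagrangian, which for unit coupling is
$[4(F^2)^2+7(F\tilde F)^2]/(5760\pi^2m_c^4)$ \cite{EH}.

The matrix elements of these operators also occur in inclusive semileptonic
decay. Define $\vec B$ by $[\pi^i,\pi^j]=i\varepsilon^{ijk}B^k$. In the notation
of Ref.~\cite{MTU},
\begin{gather}
\langle\pi^i(\pi^0)^n\pi^j\rangle=-\tfrac13\,\delta^{ij}\,\{\rho_D^3,\,m_2\}
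\quad(n=1,2)\,,\nonumber\\
\langle\sigma^k\pi^i(\pi^0)^n\pi^j\rangle=\tfrac i6\,\varepsilon^{ijk}\,
\{\mu_G^2,\,\rho_{LS}^3,\,m_5\}\quad(n=0,1,2)\,,\nonumber\\
\langle B^iB^j\rangle=-\tfrac16\,\delta^{ij}m_3\,,\qquad
\langle\sigma^kB^iB^j\rangle=-\tfrac i6\,\varepsilon^{ijk}m_6\,,\label{me}\\
30\,\langle\sigma^a[\pi^i,[\pi^j,B^b]]\rangle=(6m_6-4m_9)\,\delta^{ab}\delta^{ij}
+(m_9-4m_6)\,\delta^{ai}\delta^{jb}+(6m_6+m_9)\,\delta^{aj}\delta^{ib}\,.
\nonumber
\end{gather}
Products with an odd number of spatial $\pi$'s vanish by parity. The operators
$\sigma^a\{\pi^i,[\pi^j,B^b]\}$ are antihermitian and drop out of the real part.
The matrix element $\langle[\pi^i,[\pi^j,B^k]]\rangle$ is zero, because its
contraction with $\varepsilon^{ijk}$ vanishes identically.

Products with $\pi^0$ at either end can be dropped everywhere except in $S_0$.
There we use $2m_b\pi^0\varphi=(\vec\sigma\cdot\vec\pi)^2\varphi$, which gives
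$4m_b\langle\sigma^-\ddot R\rangle=\langle[\vec\sigma\cdot\vec B,\vec\pi^{\,2}]
\rangle$. This too has no real part. The results of inserting Eqs.~(\ref{ops})
and (\ref{me}) into Eq.~(\ref{S}) are listed in Table~\ref{tab}. The entries for
$S_{\rm kin}$ agree with Eq.~(23) of Ref.~\cite{GP}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{lcc}
&coefficient of $1/(24m_c^2)$&coefficient of $m_b/(360m_c^4)$\\ \hline
$S_0$&$m_b\,\mu_G^2/3$&$0$\\
$S_{\rm kin}$&$-2\rho_{LS}^3/3$&$(5m_5+3m_6-2m_9)/3$\\
$S_{\rm spin}$&$(\rho_D^3+\rho_{LS}^3)/3$&$0$\\
$S_\A$&$0$&$(5m_5-26m_6+24m_9)/15$\\
$S_\B$&$-8\rho_D^3/3$&$11(2m_2+m_3)/6-(25m_5-17m_6-2m_9)/30$
\end{tabular}
\end{ruledtabular}
\caption{Real parts of the terms in Eq.~(\ref{S}) through order $1/m_c^4$.}
\label{tab}
\end{table}

Summing the columns, the $O_2$--$O_7$ interference is
\begin{equation}\label{local}
\frac{\delta\Gamma}{\Gamma_0}=-\frac{C_2}{27\,C_7\,m_c^2}\bigg[\mu_G^2
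-\frac{\rho_{LS}^3+7\rho_D^3}{m_b}
+\frac{22m_2+11m_3+7m_5-m_6+6m_9}{30\,m_c^2}+\ldots\bigg].
\end{equation}
The operator $O_1$ first appears at order $1/m_c^4$, through the terms
$\dot R\dot L$ and $\dot L\dot R$ of $\B$. It adds
$-11\,(C_1/C_2)\,\langle{\rm tr}(\vec E^2+\vec B^2)\rangle/(15m_c^2)$ to the
bracket, where $E^i=i[\pi^i,\pi^0]$. We know of no determination of this matrix
element.

Equation~(3.14) of Ref.~\cite{Bauer} corresponds to
$+(\rho_D^3-13\rho_{LS}^3/4)/m_b$ for the second term in the bracket. In view of
this disagreement, we rederive that term covariantly. The $1/m_c^2$ terms of
Eq.~(\ref{ops}) are components of
\begin{equation}\label{cov}
\J^\mu=\frac{e\,e_c}{48\pi^2m_c^2}\Big([\pi^\mu,X]-q^\mu X
+q^\mu\,\epsilon\cdot J-\epsilon^\mu\,q\cdot J\Big)\,,\qquad
X=[q\cdot\pi,\epsilon\cdot\pi]\,.
\end{equation}
The quark equations of motion reduce the first two terms to the vertex
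$-m_b\,\bar s_LXb_R$. To first order in the gluon field, the interference with
$O_7$ is therefore proportional to
\begin{equation}
\bar b\,\slashed\epsilon^*\slashed q\,\slashed P\,\Big[-m_bX\,b_R
+(\slashed q\;\epsilon\cdot J-\slashed\epsilon\;q\cdot J)\,b_L\Big]\,,
\end{equation}
where $P$ is the on-shell momentum of the spinor $\bar b$. We sum over
polarizations, and average over phase space using $q^\mu\to P^\mu/2$ and
$q^\mu q^\nu\to P^\mu P^\nu/3-m_b^2g^{\mu\nu}/12$. The parity even part of the
result is
\begin{equation}
\frac{m_b^4}{12}\;\bar b\,\Big[-i\sigma^{\mu\nu}\pi_\mu\pi_\nu
+\frac3{m_b}\,\slashed J\,\Big]\,b\,.
\end{equation}
The first operator is Voloshin's, and its matrix element is
$\mu_G^2-(\rho_D^3+\rho_{LS}^3)/m_b$ \cite{BBMU}. Since
$\langle J^0\rangle=-2\rho_D^3$, the second gives $-6\rho_D^3/m_b$. The sum
reproduces Eq.~(\ref{local}). The combination $\mu_G^2-\rho_{LS}^3/m_b$ is also
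the one that reparametrization invariance requires in a total rate \cite{MV}. Six
of the seven units of $\rho_D^3$ come from $J^\mu$. This vanishes for an on-shell
gluon, but not for the field produced by the light quarks in the meson.

The Darwin term begins a tower of its own, whose one-gluon coefficients follow
from Eq.~(\ref{one}). Take initial and final quark momenta $\mp\vec k/2$, and let
$\theta$ be the angle between $\vec k$ and $\vec q$, so that
$w=m_b|\vec k|\cos\theta$. Averaging the photon direction about $\vec k$ gives
$S_0=m_b\,\alpha\,(1+\cos^2\theta)\,\vec\sigma\cdot\vec B/4$. The spin
independent part of $S_{\rm spin}+S_\B$ is
$(\beta+\alpha\sin^2\theta/4)\,J^0$. After the average over $\theta$, these two
contributions to the bracket in Eq.~(\ref{local}) become
\begin{equation}\label{tower}
\sum_{n\ {\rm even}}\frac{36\,\beta_n}{n+3}\Big(\frac{m_b}{m_c^2}\Big)^n
\bigg[(n+2)\,\mu^2_{G,n}-\frac{2(3n+7)}{n+1}\,\frac{\rho^3_{D,n}}{m_b}\bigg].
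\end{equation}
The index $n$ indicates a factor $|\vec k|^n$, that is, $(-\vec D^2)^{n/2}$
acting on the gluon field. Relative to $n=0$, the $n=2$ coefficient is $3/350$ in
the chromomagnetic series and $13/4900$ in the Darwin series. Thus the one-gluon
coefficients fall faster for the Darwin term than for Voloshin's.

To indicate the size of the effect, we take $C_2=1.11$ and $C_7=-0.32$ as in
Ref.~\cite{LRW}, and $m_b=4.58\,$GeV and $m_c=1.20\,$GeV as in Ref.~\cite{GP}.
The fit of Ref.~\cite{GHT} gives, in powers of GeV, $\mu_G^2=0.355(60)$,
$\rho_D^3=0.145(61)$, $\rho_{LS}^3=-0.169(97)$, $m_2=-0.019(36)$,
$m_3/4=-0.011(45)$, $m_5=0.072(45)$, $m_6/4=0.015(41)$, and $m_9/8=-0.035(44)$.
The three terms of Eq.~(\ref{local}) are then
\begin{equation}\label{num}
\frac{\delta\Gamma}{\Gamma_0}=(3.2\pm0.5)\%-(1.6\pm0.9)\%-(0.4\pm0.6)\%\,,
\end{equation}
where only the errors of the matrix elements are included, without correlations.
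Keeping $S_{\rm kin}$ alone would give $+0.7\%$ and $+0.5\%$ for the last two
terms.

These numbers are not a new prediction for the branching ratio. The local series
is truncated, and the fitted $m_i$ depend on theoretical priors. Moreover, the
fit uses the kinetic scheme with cutoff $\mu=1\,$GeV, in which $\rho_D^3$
contains the perturbative piece $8\alpha_s\mu^3/(9\pi)$ \cite{BBMU}. This piece
must be removed before Eq.~(\ref{local}) is added to the usual partonic result.
For $\alpha_s$ between $0.22$ and $0.35$, doing so raises the second term of
Eq.~(\ref{num}) by about $0.8\%$ to $1.4\%$. Its central value remains negative,
but the sign is then not established within the errors.

In summary, we have computed the first power correction to the resolved photon
contribution of the charm loop, for any value of $m_b\LQ/m_c^2$. The kinematic
term used so far is one of several contributions of the same order. At dimension
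six it has twice the correct spin-orbit coefficient and lacks the Darwin term, so
it does not approximate the full correction.

Our calculation is a matching at lowest order in $\alpha_s$, and does not prove
factorization beyond that order. It leaves the model dependence of $h_{17}$
unchanged. The nonlocal matrix elements in Eq.~(\ref{S}) are so far constrained
only through their lowest moments. Given its large coefficient, the Darwin term
is the one for which an order $\alpha_s$ calculation would be most useful.

\end{document}
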